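# Twisted powers and tensor completions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that in the tensor completion of a free nilpotent group of class at least three, irrational powers of two generators generate a free group. This solves Problem 13.42 of the Kourovka Notebook, and determines over which domains of characteristic zero such completions are nilpotent. The proof changes the power map of a group given by the formal Lie correspondence while keeping its product. We give applications to the notions of nilpotency for exponential groups. We also prove that free $\mathbb{Q}$-groups, and free pro-$p$ groups for odd $p$, have no faithful abstract representation of degree two.

# Introduction

**Exponents in a ring** Lyndon [14] introduced groups whose elements can be raised to powers in a ring $A$. Myasnikov and Remeslennikov [16] added an axiom which turns the abelian ones into $A$-modules. They attached to each group $N$ its tensor completion $N^A$, the universal exponential group receiving $N$.

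If $N$ is finitely generated, torsion-free and nilpotent, and $A$ is a field of characteristic zero, then $N^A$ maps onto Hall's completion of $N$ [8], which is nilpotent. However, the axioms say little about powers of elements that do not commute. Myasnikov and Remeslennikov asked for a proof that the tensor completion of a free nilpotent group can fail to be nilpotent [11, Problem 13.42].

We show that it contains free groups from class three on. Our tool is the formal Lie correspondence of Bagayoko [4], which builds exponential groups by evaluating Lie series in Lie algebras with infinite sums. We place a nilpotent Lie algebra inside a much larger one, pass to the group, and modify the power map along certain abelian centralisers. Irrational powers then lead out of the nilpotent subgroup.

**Past results** Amaglobeli and Remeslennikov [1, 2] (see also [3]) studied class two. There the completion remains nilpotent, although it may be larger than Hall's. They also compared several notions of $m$-nilpotency for exponential groups, and proved that these agree for $m\leqslant 2$. To our knowledge, neither matter had been settled in higher class.

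For a non-abelian free group $F$, it is asked in [11, Problem 13.39(b)] whether $F^A$ is linear. Jaikin-Zapirain [9] proved that finitely generated subgroups of $F^{\mathbb{Q}}$ are linear, with no bound on the degree. A related question [11, Problem 14.40] is whether a free pro-$p$ group is linear as an abstract group. Zubkov [19] excluded representations of degree two for odd $p$, and Ben-Ezra and Zelmanov [6] did so in characteristic $2$ for $p=2$. Both results concern continuous representations over profinite rings.

**Outline of the paper** Section 1 fixes our conventions. In Section 2 we explain how to twist a power map. The main result is proved in Section 3.

**Theorem 1 (free subgroups).** [Theorem 3.3] *Let $A$ be a commutative domain of characteristic zero and let $\lambda\in A\setminus\mathbb{Q}$. Let $x,y$ be distinct members of a basis of a free nilpotent group $N$ of class $c\geqslant 3$. Then $x^\lambda$ and $y^\lambda$ generate a free group of rank two in $N^A$.*

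Both hypotheses are needed.

**Theorem 2 (dichotomy).** [Corollary 3.5] *Let $A$ be a commutative domain of characteristic zero and let $N$ be free nilpotent of class $c$ and rank at least two. If $c\leqslant 2$ or $A\subseteq\mathbb{Q}$, then $N^A$ is nilpotent. Otherwise it contains a non-abelian free group.*

In Section 4, a second twist separates the strongest notion of nilpotency from that of the underlying group.

**Theorem 3 (nilpotency classes).** [Theorem 4.1] *Let $k\neq\mathbb{Q}$ be a field of characteristic zero and let $m\geqslant 3$. There is an exponential group over $k$ which has class $m$ as an abstract group, but whose lower central series of ideals has a non-trivial $(m+1)$-th term.*

Section 5 concerns linearity. We evaluate words with square roots in the formal group to obtain:

**Theorem 4 (degree two).** [Corollary 5.4] *Let $R$ be a commutative ring. Neither $F^{\mathbb{Q}}$, nor a non-abelian free pro-$p$ group with $p$ odd, embeds into $\mathrm{GL}_2(R)$ as an abstract group.*

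In the other direction, we bound the degree for each of the stages $F_m$ by which $F^{\mathbb{Q}}$ is built. These stages are not finitely generated for $m\geqslant1$.

**Theorem 5 (finite stages).** [Corollary 5.6] *Let $F$ be countable. Then $F_m$ embeds into $\mathrm{U}(n_m)$, where $n_0=2$ and $n_{m+1}=n_m^2+2$.*

Theorems 4 and 5 are partial results: we do not settle Problems 13.39(b) and 14.40 in higher degree.

# 1 Preliminaries

Throughout, $k$ denotes a field of characteristic zero, unless stated otherwise. We write $[\![f,g]\!]=f^{-1}g^{-1}fg$ for group commutators.

## 1.1 Exponential groups

**Definition 1.1.** [16] *Let $A$ be a unital ring. An **exponential group** over $A$ is a group $\mathcal{G}$ with a power map $(g,\lambda)\mapsto g^\lambda$ such that, for $f,g\in\mathcal{G}$ and $\lambda,\mu\in A$:*

- **EG1.** $g^1=g$.
- **EG2.** $g^{\lambda+\mu}=g^\lambda g^\mu$.
- **EG3.** $(g^\lambda)^\mu=g^{\lambda\mu}$.
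- **EG4.** *If $fg=gf$, then $(fg)^\lambda=f^\lambda g^\lambda$.*
- **EG5.** $(fgf^{-1})^\lambda=fg^\lambda f^{-1}$.

By **EG5**, centralisers are closed under powers. An *ideal* is the kernel of a homomorphism of exponential groups. The *lower central series of ideals* is defined by setting $\mathcal{G}_1=\mathcal{G}$, and taking for $\mathcal{G}_{n+1}$ the least ideal containing $[\![\mathcal{G},\mathcal{G}_n]\!]$.

Every group $N$ has a *tensor completion* $N\to N^A$ [16]. It is characterised by the property that each homomorphism from $N$ to an exponential group over $A$ extends uniquely to a homomorphism of exponential groups on $N^A$. As an exponential group, $N^A$ is generated by the image of $N$.

## 1.2 The formal Lie correspondence

By a *complete Lie algebra* we mean a Lie algebra $L=\prod_{n\geqslant1}L_n$ over $k$ with $[L_i,L_j]\subseteq L_{i+j}$. We call $n$ the *weight*. The completed free Lie algebra $\mathrm{Lie}\langle\!\langle X,Y\rangle\!\rangle$ is an example, and its elements can be evaluated at any pair $(a,b)\in L^2$. Evaluating $\log(\exp X\exp Y)$ gives a product
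$$a*b=a+b+\tfrac12[a,b]+\cdots .$$
We write $\mathrm{Gr}(L)=(L,*)$ and $\mathrm{Ad}(a)=\exp(\mathrm{ad}_a)$. We use the following facts; see [4, Sections 5.1 and 6.5], and [12, 13] for their classical forms.

**Proposition 1.2.** *Let $L$ be a complete Lie algebra.*

*a) $\mathrm{Gr}(L)$ is a group, with identity $0$, and $a*b*(-a)=\mathrm{Ad}(a)b$.*

*b) Two elements $a,b$ commute in $\mathrm{Gr}(L)$ if and only if $[a,b]=0$. In that case $a*b=a+b$.*

*c) Closed subalgebras are subgroups, and continuous morphisms of complete Lie algebras are group homomorphisms.*

*d) If $L$ is nilpotent, then $L$ and the abstract group $\mathrm{Gr}(L)$ have the same lower central series.*

It follows that $(a,\lambda)\mapsto\lambda a$ is a power map on $\mathrm{Gr}(L)$. We also use Magnus's theorem [15, Chapter 5] that $X$ and $Y$ generate a free group of rank two in $\mathrm{Gr}(\mathrm{Lie}\langle\!\langle X,Y\rangle\!\rangle)$.

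# 2 Twisted power maps

Fix a complete Lie algebra $L$, and write $C(u)$ for the centraliser of $u\in L$.

**Definition 2.1.** *A **twisting function** is a map $f:L\to L$ such that:*

- **TW1.** *$f(\mathrm{Ad}(g)u)=\mathrm{Ad}(g)f(u)$ for all $g,u\in L$.*
- **TW2.** *If $f(u)\neq0$, then $C(u)$ is abelian, and $f$ restricts to an additive map $C(u)\to C(u)$ of square zero.*

**Lemma 2.2.** *Let $f$ be a twisting function. The maps $\mathrm{id}+f$ and $\mathrm{id}-f$ are mutually inverse. Each of them sends commuting pairs to commuting pairs, and is additive on such pairs.*

**Proof.** Both maps fix every $u$ with $f(u)=0$. If $f(u)\neq0$, then by **TW2** they restrict to mutually inverse additive bijections of $C(u)$. This proves the first claim.

Let $u,v$ commute. If $f$ vanishes at $u$, $v$ and $u+v$, there is nothing to prove. Otherwise, let $w$ be one of these three elements with $f(w)\neq 0$. Then $u,v\in C(w)$. This subalgebra is abelian, and both maps restrict to additive maps from it to itself. $\square$

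**Proposition 2.3.** *Let $f$ be a twisting function and set $\Theta=\mathrm{id}+f$. Then*
$$g^{[\lambda]}:=\Theta(\lambda\,\Theta^{-1}(g))$$
*is a power map over $k$ on the group $\mathrm{Gr}(L)$.*

**Proof.** The axioms **EG1** and **EG3** are immediate. By Lemma 2.2 and Proposition 1.2(b), for commuting $u,v$ we have
$$\Theta(u+v)=\Theta(u)*\Theta(v).\tag{2.1}$$
Applying (2.1) to $\lambda\Theta^{-1}(g)$ and $\mu\Theta^{-1}(g)$ gives **EG2**.

Let $g,h$ commute. By Lemma 2.2, the elements $u=\Theta^{-1}(g)$ and $v=\Theta^{-1}(h)$ commute, and $\Theta^{-1}(g*h)=u+v$. Applying (2.1) to $\lambda u$ and $\lambda v$ gives **EG4**.

Conjugation by $g$ is the linear map $\mathrm{Ad}(g)$, which commutes with $\Theta$ by **TW1**. This gives **EG5**. $\square$

We write $\mathrm{Gr}(L,f)$ for the resulting exponential group. Its underlying group is $\mathrm{Gr}(L)$.

# 3 Tensor completions of nilpotent groups

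In Sections 3.1 and 3.2, we fix $\lambda\in k\setminus\mathbb{Q}$ and a $\mathbb{Q}$-linear map $\theta:k\to k$ with
$$\theta(1)=0,\qquad\theta(\lambda)=1.\tag{3.1}$$

## 3.1 The ambient Lie algebra

Let $\mathfrak n$ be the free nilpotent Lie algebra of class three on $x,y$ over $k$. Set $b=[y,x]$. Then $\mathfrak n$ has basis $x,y,b,[x,b],[y,b]$, and its centre $Z$ is spanned by the last two vectors.

Let $S=k[[D]]$, and let $\Phi$ be the Lie algebra of Lie series in two variables $U,V$ with coefficients in $S$. On the component of degree $i$ in $U$ and $j$ in $V$, let

$$x\text{ act as multiplication by }jD,\qquad y\text{ act as multiplication by }iD.$$

These are commuting derivations of $\Phi$. So they define an action of $\mathfrak n$, in which $[\mathfrak n,\mathfrak n]$ acts trivially. We set
$$L=\Phi\rtimes\mathfrak n.$$
This is a complete Lie algebra, where $x,y,U,V,D$ have weight one. It has an automorphism exchanging $x$ with $y$ and $U$ with $V$.

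Write $\Phi_j$ for the part of $\Phi$ of degree $j$ in $V$, so that $\Phi_0=SU$. Let $\mathcal X_0$ be the set of elements
$$u=\alpha x+\beta b+z+m,\qquad \alpha\in k^\times,\ \beta\in k,\ z\in Z,\ m\in SU.\tag{3.2}$$

**Lemma 3.1.** *Let $u\in\mathcal X_0$.*

*a) The map $\mathrm{ad}_u$ preserves each $\Phi_j$. It vanishes on $\Phi_0$ and is injective on $\Phi_j$ for $j\geqslant1$.*

*b) We have $C(u)=ku+Z+SU$, and this subalgebra is abelian.*

*c) If $\varphi\in\Phi$ and $\mathrm{Ad}(\varphi)u\in\mathcal X_0$, then $\varphi\in SU$.*

**Proof.** On $\Phi_j$, we have $\mathrm{ad}_u=\alpha jD+\mathrm{ad}_m$, which is zero for $j=0$. The operator $\mathrm{ad}_m$ raises the degree in $U$. So the component of least degree in $U$ of an element of $\Phi_j$ is multiplied by $\alpha jD$. As $\Phi$ has no $S$-torsion, this proves (a).

Let $v\in C(u)$ have image $\alpha'x+\gamma y+\beta'b+z'$ in $\mathfrak n$. The component of weight two of $[u,v]$ in $\mathfrak n$ gives $\gamma=0$. The component of weight three then gives $\alpha\beta'=\alpha'\beta$. So $v\in ku+Z+\Phi$. Since $Z$ is central in $L$, part (b) follows from (a).

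For (c), write $\varphi=\sum_j\varphi_j$ with $\varphi_j\in\Phi_j$. Suppose that $\varphi\notin SU$, and let $j\geqslant1$ be least with $\varphi_j\neq0$. Set $E(T)=(\exp T-1)/T$. Then
$$\mathrm{Ad}(\varphi)u=u+E(\mathrm{ad}_\varphi)[\varphi,u].$$
The component of this element in $\Phi_j$ is $E(\mathrm{ad}_{\varphi_0})[\varphi_j,u]$. It is non-zero by (a), because $E(\mathrm{ad}_{\varphi_0})$ is invertible. Hence $\mathrm{Ad}(\varphi)u\notin\mathcal X_0$. $\square$

## 3.2 The twisting function

**Proposition 3.2.** *There is a twisting function $f$ on $L$ such that, in $\mathrm{Gr}(L,f)$,*
$$x^{[\lambda]}=\lambda x+U\qquad\text{and}\qquad y^{[\lambda]}=\lambda y+V.$$

**Proof.** For $u$ as in (3.2), set
$$f(u)=\theta(\alpha)\exp(\beta D/\alpha)\,U.$$
We claim that
$$f(\mathrm{Ad}(g)u)=\mathrm{Ad}(g)f(u)\quad\text{whenever $g\in L$ and $u,\mathrm{Ad}(g)u\in\mathcal X_0$.}\tag{3.3}$$

Suppose first that $g\in\mathfrak n$, and let $t$ be the coefficient of $y$ in $g$. Then $\mathrm{Ad}(g)$ preserves $\mathcal X_0$. It leaves $\alpha$ unchanged, replaces $\beta$ by $\beta+t\alpha$, and acts on $SU$ by $\exp(tD)$. So (3.3) holds.

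Suppose next that $g\in\Phi$. Then $g\in SU$ by Lemma 3.1(c). So $\mathrm{Ad}(g)$ fixes both $u$ and $f(u)$, and (3.3) holds again. Every element of $\mathrm{Gr}(L)$ is a product $\varphi*\nu$ with $\varphi\in\Phi$ and $\nu\in\mathfrak n$, so the claim follows.

By (3.3), the map $f$ extends uniquely to an equivariant map on the set $\mathcal X$ of conjugates of elements of $\mathcal X_0$. Exchanging $x$ with $y$ and $U$ with $V$, we obtain an equivariant map on a second set $\mathcal Y$. The images of $\mathcal X$ and $\mathcal Y$ in $\mathfrak n/[\mathfrak n,\mathfrak n]$ are $k^\times x$ and $k^\times y$, so these sets are disjoint. We set $f=0$ outside $\mathcal X\cup\mathcal Y$. Then **TW1** holds.

By equivariance and symmetry, it suffices to check **TW2** for $u\in\mathcal X_0$. By Lemma 3.1(b), the centraliser $C(u)=ku+Z+SU$ is abelian. For $\gamma\in k$ and $v\in Z+SU$, we have
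$$f(\gamma u+v)=\theta(\gamma\alpha)\exp(\beta D/\alpha)\,U.$$
This also holds for $\gamma=0$, since $v\notin\mathcal X\cup\mathcal Y$. So $f$ is additive on $C(u)$, maps it into $SU$, and vanishes on $SU$. This proves **TW2**.

By (3.1), we have $f(x)=0$ and $f(\lambda x)=U$. Hence $x^{[\lambda]}=\Theta(\lambda x)=\lambda x+U$. The case of $y$ is symmetric. $\square$

## 3.3 Free subgroups

**Theorem 3.3.** *Let $A$ be a commutative domain of characteristic zero and let $\lambda\in A\setminus\mathbb{Q}$. Let $x,y$ be distinct members of a basis of a free nilpotent group $N$ of class $c\geqslant 3$. Then $x^\lambda$ and $y^\lambda$ generate a free group of rank two in $N^A$.*

**Proof.** Let $k$ be the fraction field of $A$. Take $L$ and $f$ as above, and regard $\mathrm{Gr}(L,f)$ as an exponential group over $A$.

The subgroup $\mathrm{Gr}(\mathfrak n)$ has class three. So there is a homomorphism $N\to\mathrm{Gr}(\mathfrak n)$ which sends $x,y$ to the elements of the same names and kills the rest of the basis. It extends to a homomorphism of exponential groups $N^A\to\mathrm{Gr}(L,f)$. By Proposition 3.2, this sends $x^\lambda$ to $\lambda x+U$ and $y^\lambda$ to $\lambda y+V$.

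Since $[\mathfrak n,\Phi]\subseteq D\Phi$, the subspace $\mathfrak n+D\Phi$ is a closed ideal of $L$. The quotient is $\mathrm{Lie}\langle\!\langle U,V\rangle\!\rangle$. We thus obtain a homomorphism of abstract groups
$$N^A\longrightarrow\mathrm{Gr}(L)\longrightarrow\mathrm{Gr}(\mathrm{Lie}\langle\!\langle U,V\rangle\!\rangle)$$
sending $x^\lambda$ to $U$ and $y^\lambda$ to $V$. We conclude with Magnus's theorem. $\square$

The remaining cases are known (see [1, 3] for class two). We include the short argument.

**Proposition 3.4.** *Let $\mathcal G$ be an exponential group over $A$, generated as such by a nilpotent subgroup $N$ of class at most $c$. If $c\leqslant2$ or $A\subseteq\mathbb{Q}$, then $\mathcal G$ has class at most $c$.*

**Proof.** Let $Z$ be the centre of $\mathcal G$. Since centralisers are closed under powers, $Z$ contains the centre of $N$. This settles the case $c\leqslant1$.

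Let $c=2$. For $h\in\mathcal G$, consider the subgroup $K_h=\{g:[\![g,h]\!]\in Z\}$. If $h^{-1}gh=gz$ with $z\in Z$, then $h^{-1}g^\mu h=g^\mu z^\mu$. So $K_h$ is closed under powers. For $h\in N$ it contains $N$, and hence equals $\mathcal G$. By symmetry, $K_g\supseteq N$ for every $g\in\mathcal G$. So $K_g=\mathcal G$, and $\mathcal G/Z$ is abelian.

Let $A\subseteq\mathbb{Q}$. Exponential groups over $A$ are then the groups in which $g\mapsto g^p$ is bijective for each prime $p$ invertible in $A$. This property passes to $\mathcal G/Z$: if $g^p=h^pz$ with $z\in Z$, then $g=hz^{1/p}$. The image of $N$ generates $\mathcal G/Z$ and has class at most $c-1$. We conclude by induction on $c$. $\square$

**Corollary 3.5.** *Let $A$ be a commutative domain of characteristic zero and let $N$ be free nilpotent of class $c$ and rank at least two. If $c\leqslant2$ or $A\subseteq\mathbb{Q}$, then $N^A$ is nilpotent. Otherwise it contains a non-abelian free group.*

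# 4 Nilpotency classes

**Theorem 4.1.** *Let $k\neq\mathbb{Q}$ and $m\geqslant3$. There is an exponential group $\mathcal G$ over $k$ which has class $m$ as an abstract group, and such that $\mathcal G_{m+1}$ is non-trivial.*

**Proof.** Choose $\lambda$ and $\theta$ as in (3.1). Let now $\mathfrak n$ be free nilpotent of class three on $x,x',y$. Let $M\simeq k[D]/(D^m)$ be a cyclic $k[D]$-module with generator $w$, regarded as an abelian Lie algebra. Let $y$ act on $M$ by $D$, and let $x,x'$ act trivially. The Lie algebra $L=M\rtimes\mathfrak n$ has class $m$, and so has $\mathrm{Gr}(L)$.

Suppose that the image of $u\in L$ in $\mathfrak n$ has component $\alpha x\neq0$ in weight one. Let $\beta$ be its coefficient of $[y,x]$, with respect to the basis $[y,x],[y,x'],[x',x]$ in weight two. We set
$$f(u)=\theta(\alpha)\exp(\beta D/\alpha)\,w,$$
and we set $f=0$ on all other elements.

If $t$ is the coefficient of $y$ in $g$, then $\mathrm{Ad}(g)$ fixes $\alpha$, adds $t\alpha$ to $\beta$, and acts on $M$ by $\exp(tD)$. This gives **TW1**. For $u$ as above, comparing components of weights two and three shows that $C(u)=ku+\mathfrak n_3+M$, where $\mathfrak n_3$ is the part of weight three. This subalgebra is abelian, and **TW2** follows as in Proposition 3.2.

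Let $\mathcal G=\mathrm{Gr}(L,f)$. We have
$$x^{[\lambda]}=w*(\lambda x),\qquad x'^{[\lambda]}=\lambda x',\qquad(x*x')^{[\lambda]}=\lambda(x*x').$$
The exponential group $\mathcal G/\mathcal G_2$ is abelian. So by **EG4**, the elements $\lambda(x*x')$ and $w*(\lambda x)*(\lambda x')$ agree modulo $\mathcal G_2$. On the other hand, $\lambda(x*x')$ and $(\lambda x)*(\lambda x')$ agree modulo $[\mathfrak n,\mathfrak n]$, which lies in $\mathcal G_2$ by Proposition 1.2(d). Therefore $w\in\mathcal G_2$.

For $v\in M$, we have $y*v*(-y)*(-v)=(\exp D-1)v$. By induction, $\mathcal G_{m+1}$ contains $(\exp D-1)^{m-1}w=D^{m-1}w\neq0$. $\square$

**Remark 4.2.** We have only passed from Lie algebras to groups. The converse passage is stated in [4, Theorem 5.26(a) and Proposition 6.9] for all nilpotent exponential groups, but it requires the Hall–Petresco identities as a hypothesis.

Indeed, in the example above, set $b=[y,x]$. The span of $x,b,[x,b]$ and $M$ is an exponential subgroup of class two. The components in $M$ of $x^{[\lambda]}*b^{[\lambda]}$ and $(x*b)^{[\lambda]}$ are $w$ and $\exp(D)w$, whereas all powers of the commutator of $x$ and $b$ have component zero. So the identities fail. That they can fail in class two goes back to [2].

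# 5 Free exponential groups

## 5.1 Matrices of degree two

Consider the group
$$\Gamma=\langle x,y,s,t\mid s^2=xy^2x,\ t^2=x^2y^2x^2\rangle,$$
and its elements $\kappa=s^{-1}xy$ and $\kappa'=t^{-1}x^2y$. These imitate the orthogonal factors in the polar decomposition of a product of two positive matrices.

Let $N_1,N_2,N_3$ be the normal closures of $s^2$, $t^2$ and $[\![\kappa^2,\kappa'^2]\!]$. Let $N_4$ be the second derived subgroup of $\Gamma$. The matrix $r$ in the next proof is the classical Lie product of Jørgensen [10].

**Lemma 5.1.** *Every representation $\Gamma\to\mathrm{GL}_2(K)$ over an algebraically closed field maps one of $N_1,\dots,N_4$ to scalar matrices.*

**Proof.** We identify elements with their images, and assume that $s^2$ and $t^2$ are not scalar. By the Cayley–Hamilton theorem, $s\in K+Ks^2$ and $t\in K+Kt^2$.

Write $\bar a=\mathrm{tr}(a)-a$. This is a linear anti-automorphism of the matrix algebra, with $a\bar a=\det a$. Set $r=xy-yx$. The matrices $r$, $rx$ and $ry$ have trace zero. So $rx=-\overline{rx}=\bar xr$, and likewise $ry=\bar yr$.

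Suppose that $\det r=0$. Then $x$ and $y$ have a common eigenvector: either they commute, or they preserve the line $\ker r$. It is also an eigenvector of $s$ and $t$. So the image of $\Gamma$ is triangular, and $N_4$ acts trivially.

Suppose that $r$ is invertible. It is not scalar, since otherwise $x=\bar x$ and $y=\bar y$, so that $x^2$, $y^2$ and $s^2$ would be scalar. As $xy^2x$ is a palindrome, conjugation by $r$ sends $s^2$ to $\overline{s^2}$. By linearity, it sends $s$ to $\bar s$. Set $\varepsilon=\det(xy)/\det s$, so that $\varepsilon^2=1$. Then
$$r\kappa r^{-1}=\bar s^{-1}\bar x\bar y=\varepsilon\,sx^{-1}y^{-1}=\varepsilon\,s^{-1}(xy^2x)x^{-1}y^{-1}=\varepsilon\kappa.$$
So $\kappa^2$ commutes with $r$. Replacing $(x,s)$ by $(x^2,t)$, we see that $\kappa'^2$ does too. The centraliser of a non-scalar matrix of degree two is commutative, so $N_3$ acts trivially. $\square$

We now identify $\mathrm{Gr}(\mathrm{Lie}\langle\!\langle X,Y\rangle\!\rangle)$ over $\mathbb{Q}$ with its image under $\exp$ in the ring of non-commutative power series. Square roots exist and are unique in this group. So there is a unique homomorphism $\mu$ from $\Gamma$ to it with $\mu(x)=\exp X$ and $\mu(y)=\exp Y$.

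**Lemma 5.2.** *The group $\mu(N_1\cap N_2\cap N_3\cap N_4)$ is not solvable.*

**Proof.** Commuting elements of a free Lie algebra over $\mathbb{Q}$ are proportional [15, Chapter 5]. By considering leading terms, we see that the same holds for Lie series.

We first show that each $\mu(N_i)$ is non-trivial. For $i\neq3$, this follows from Magnus's theorem. For $i=3$, we compute modulo words containing $Y$ at least twice. Set $a=\exp(-\mathrm{ad}_X)$, and write $\mu(s)=\exp(X)(1+u)$ with $u$ linear in $Y$. The relation $s^2=xy^2x$ gives $(1+a)u=2aY$. Hence
$$\log\mu(\kappa)\equiv Y-u=\tanh(\tfrac12\mathrm{ad}_X)Y,\qquad\text{and likewise}\qquad\log\mu(\kappa')\equiv\tanh(\mathrm{ad}_X)Y.$$
These series are not proportional. So $\mu(\kappa)^2$ and $\mu(\kappa')^2$ do not commute.

Next, two non-trivial normal subgroups of $\mu(\Gamma)$ never commute. Otherwise, one of them would be contained in $\exp(\mathbb{Q}P)$ for some Lie series $P\neq0$. Conjugation preserves leading terms, so $P$ would commute with both $X$ and $Y$, which is impossible.

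It follows that the image of $[\![[\![N_1,N_2]\!],[\![N_3,N_4]\!]]\!]$ is non-trivial, as are all the terms of its derived series. $\square$

**Theorem 5.3.** *Let $R$ be a commutative ring. No homomorphism $\rho:\Gamma\to\mathrm{GL}_2(R)$ satisfies $\ker\rho\subseteq\ker\mu$.*

**Proof.** We may assume that $R$ is finitely generated, so that its nilradical $I$ is nilpotent. Let $N=N_1\cap\dots\cap N_4$. By Lemma 5.1, the elements of $\rho(N)$ are scalar modulo each prime ideal. So their commutators lie in the nilpotent group $1+\mathrm{M}_2(I)$. Thus $\rho(N)$ is solvable, whereas $\mu(N)$ is not, by Lemma 5.2. $\square$

**Corollary 5.4.** *None of the following groups embeds into $\mathrm{GL}_2(R)$, for any commutative ring $R$:*

*a) $F^A$, for $F$ non-abelian free and $A\neq 0$ a commutative torsion-free ring containing $\frac12$;*

*b) a non-abelian free pro-$p$ group with $p$ odd.*

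**Proof.** Such a group $\mathcal G$ has square roots. So there is a homomorphism $\Gamma\to\mathcal G$ sending $x,y$ to two members of a basis. By Theorem 5.3, it suffices to show that its kernel lies in $\ker\mu$.

There is a homomorphism from $\mathcal G$ to the group of series in $X,Y$ with constant term $1$ over some $\mathbb{Q}$-algebra, which sends these two elements to $\exp X$ and $\exp Y$. In case (a), this follows from the universal property, with coefficients in $A\otimes\mathbb{Q}$ (see [4, Proposition 3.39]). In case (b), send the two elements to $1+X$ and $1+Y$ over $\mathbb{Z}_p$, and the rest of the basis to $1$. Then substitute $\exp X-1$ and $\exp Y-1$ for $X$ and $Y$, over $\mathbb{Q}_p$.

By uniqueness of square roots, the composite homomorphism on $\Gamma$ is $\mu$. $\square$

## 5.2 Finite stages

Let $G$ be a group, and let $(w_j)_{j\in J}$ be elements of infinite order. For each $j$, amalgamate a copy $Q_j$ of $\mathbb{Q}$ with $G$ by identifying $1\in Q_j$ with $w_j$. We write $G\langle w_j^{\mathbb{Q}}\rangle_{j\in J}$ for the resulting group.

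By [5, 17], $F^{\mathbb{Q}}$ is the union of a chain of centreless groups $F=F_0\subseteq F_1\subseteq\cdots$ with $F_{m+1}=F_m\langle w_j^{\mathbb{Q}}\rangle_{j}$. Here the groups $\langle w_j\rangle$ represent the conjugacy classes of infinite cyclic centralisers in $F_m$.

The next proof detects reduced words by their degree in a generic parameter. This method for amalgams is due to Shalen [18]; see also [7].

**Proposition 5.5.** *Let $G\subseteq\mathrm{U}(n)$ be a countable group with trivial centre. Let $(w_j)_{j\in J}$ be countably many elements of infinite order, such that the centraliser of $w_j$ in $G$ is $\langle w_j\rangle$. Then $G\langle w_j^{\mathbb{Q}}\rangle_{j\in J}$ embeds into $\mathrm{U}(n^2+2)$.*

**Proof.** Let $\mathrm{U}(n)$ act on the Hermitian space $\mathrm{M}_n(\mathbb{C})\oplus\mathbb{C}^2$, by conjugation on the first summand and trivially on the second. This action is faithful on $G$.

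Choose distinct positive reals $a_j$. Let $v_j$ be the unit vector in the direction of $(w_j,a_j,0)$, and let $e=(0,0,1)$. For $g\in G$, we have $gv_j=v_i$ if and only if $i=j$ and $g\in\langle w_j\rangle$.

For $\sigma\in(0,1)$, set $e_j=\sqrt{1-\sigma}\,e+\sqrt\sigma\,v_j$, and let $P_j$ be the orthogonal projection onto $\mathbb{C}e_j$. For $h\in\mathrm{U}(n)$, we have
$$\langle e,he_j\rangle=\sqrt{1-\sigma},\qquad\langle e_i,he_j\rangle=1-\sigma(1-\langle v_i,hv_j\rangle).\tag{5.1}$$
Choose one-parameter subgroups $\tau_j$ of $\mathrm{U}(n)$ with $\tau_j(1)=w_j$. Each $\tau_j$ fixes $v_j$ and $e_j$. So we can extend the action of $G$ by letting $q\in Q_j$ act as
$$\tau_j(q)\bigl(1+(\exp(2\pi\sqrt{-1}\,q)-1)P_j\bigr).$$

An element outside $G$ can be written as $W=g_0q_1g_1\cdots q_lg_l$ with $l\geqslant1$, $g_i\in G$ and $q_i\in Q_{j_i}\setminus\mathbb{Z}$, where $g_i\notin\langle w_{j_i}\rangle$ whenever $j_i=j_{i+1}$. Expand $\langle e,We\rangle$ according to which projections are used. By (5.1), a term with $d$ projections is a polynomial in $\sigma$ of degree at most $d$. The coefficient of $\sigma^l$ is therefore
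$$(-1)^l\prod_{i=1}^l\bigl(\exp(2\pi\sqrt{-1}\,q_i)-1\bigr)\prod_{i=1}^{l-1}\bigl(1-\langle v_{j_i},g_iv_{j_{i+1}}\rangle\bigr).$$
This is non-zero, since $v_{j_i}$ and $g_iv_{j_{i+1}}$ are distinct unit vectors. So $W$ acts trivially for only finitely many $\sigma$. As the group is countable, some $\sigma$ gives a faithful action. $\square$

A countable free group embeds into $\mathrm{U}(2)$, so induction gives:

**Corollary 5.6.** *Let $F$ be countable. Then $F_m$ embeds into $\mathrm{U}(n_m)$, where $n_0=2$ and $n_{m+1}=n_m^2+2$.*

**Remark 5.7.** The image of $\Gamma$ in $F^{\mathbb{Q}}$ lies in $F_1$. So the least degree of a faithful complex representation of $F_1$ is between $3$ and $6$. We do not know whether the corresponding degrees for the groups $F_m$ are bounded.
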